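\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathbf{H}}

\title{Hamilton cycles in linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No minimum degree condition forces a perfect matching in a linear hypergraph, and the known Dirac-type theorems in this setting give almost spanning structures. We show that Hamilton cycles can nevertheless be forced. For $k\ge3$ and large $n$ divisible by $k-1$, every $n$-vertex linear $k$-uniform hypergraph with minimum degree at least $\big(\frac{k-2}{(k-1)^2}+o(1)\big)n$ has a linear cycle through all of its vertices. The constant is best possible even for almost spanning cycles, which answers a question of Im and Lee. In particular, every large Steiner system $S(2,k,n)$ has a Hamilton path between any two of its points. We also find spanning subdivisions and a wide class of spanning hypertrees. The proof replaces absorbers by an entropy argument.
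\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that slightly more forces every spanning tree of bounded degree. For $k$-uniform hypergraphs, or \emph{$k$-graphs}, degree conditions for linear (also called loose) Hamilton cycles have been studied in detail~\cite{BHS,HS,KKMO,KO}. These conditions require the host to have $\Omega(n^k)$ edges.

Much less is known when the host is \emph{linear}, that is, when any two vertices lie in at most one edge. Such a host has $O(n^2)$ edges. The main examples are Latin squares and the \emph{Steiner systems} $S(2,k,n)$, in which any two vertices lie in exactly one edge. Im and Lee raised the following problem.

\begin{question}[Im and Lee~\cite{IL}]\label{q}
Given a linear $k$-graph $F$, how large must the minimum degree of a linear $k$-graph $H$ be to force a copy of $F$?
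\end{question}

For spanning $F$ there may be no such condition, since infinitely many Steiner triple systems of order divisible by three have no perfect matching~\cite{BH}. Montgomery~\cite{Mon} proved that large Steiner triple systems have matchings missing at most four vertices. For $k\ge4$, the bounds of Alon, Kim and Spencer~\cite{AKS} and of Kang, K\"uhn, Methuku and Osthus~\cite{Kang} leave a polynomial number of vertices uncovered.

Work on prescribed connected structures has therefore aimed at covering $(1-o(1))n$ vertices. In Steiner triple systems this was achieved for paths by Dellamonica and R\"odl~\cite{DR}, and for all hypertrees by Im, Kim, Lee and Methuku~\cite{IKLM}, as conjectured by Elliott and R\"odl~\cite{ER}. For every $k$, Im and Lee~\cite{IL} showed that minimum degree $(1/k+o(1))n$ gives almost spanning linear cycles, subdivisions, and hypertrees with few leaves. They asked for the correct threshold for almost spanning linear cycles.

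\subsection{Main theorems}

We determine this threshold, and show that it already forces a \emph{Hamilton cycle}, by which we mean a linear cycle containing every vertex. Such a cycle can exist only if $k-1$ divides $n$. Throughout, $k\ge3$ and
\[
c_k=\frac{k-2}{(k-1)^2}.
\]

\begin{theorem}\label{thm:cycle}
For $k\ge3$ and $\ve>0$, the following holds for all sufficiently large $n$ divisible by $k-1$. Every $n$-vertex linear $k$-graph $H$ with $\delta(H)\ge(c_k+\ve)n$ has a Hamilton cycle.
\end{theorem}

For example, $c_3=1/4$. So for large even $m$, the $3$-graph of the addition table of $\mathbb Z_m$ has a Hamilton cycle, although it has no perfect matching. The next proposition shows that $c_k$ cannot be lowered, even for almost spanning cycles.

\begin{proposition}\label{prop:lower}
For large $n$ and $0\le t\le n/2$, there is an $n$-vertex linear $k$-graph with minimum degree at least $c_kn-t-O_k(1)$ in which every linear cycle misses more than $t/(k-1)$ vertices.
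\end{proposition}

\begin{proof}
By Ray-Chaudhuri and Wilson~\cite{RW}, for every large $m\equiv k-1\pmod{(k-1)(k-2)}$ there is an $S(2,k-1,m)$ whose edges split into $q=\frac{m-1}{k-2}$ perfect matchings. Take the least such $m$ with $m+q\ge n+t+2$. For each matching, create a new vertex and add it to all edges of that matching. The resulting linear $k$-graph has minimum degree $m/(k-1)\ge c_kn$. Delete $t+O_k(1)$ old vertices so that $n$ vertices remain. Each deletion lowers each degree by at most one.

A linear cycle has at most $n/(k-1)$ edges, and each contains exactly one new vertex. The number of new vertices is $q=\frac{m+q-1}{k-1}>\frac{n+t}{k-1}$.
\end{proof}

We prove Theorem~\ref{thm:cycle} in a stronger form, in which the ends and lengths of linearly many paths are prescribed. See Section~\ref{sec:notation} for the terminology.

\begin{theorem}\label{thm:link}
For $k\ge3$ and $\ve>0$ there is $\mu>0$ such that the following holds for large $n$. Let $H$ be an $n$-vertex linear $k$-graph with $\delta(H)\ge(c_k+\ve)n$. Let $A\subseteq V(H)$ and suppose that $|A|,t\le\mu n$. For $i\in[t]$, let $a_i\ne b_i$ be vertices of $A$ and let $\ell_i\ge2$ be an integer, where
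\[
\sum_{i=1}^t\big((k-1)\ell_i-1\big)=n-|A|.
\]
Then there are $a_i$--$b_i$ paths of length $\ell_i$, for $i\in[t]$, whose interiors partition $V(H)\setminus A$.
\end{theorem}

Theorem~\ref{thm:cycle} is the case $|A|=t=2$. The case $|A|=2$, $t=1$ gives the first part of the next corollary, since an $S(2,k,n)$ has degree $\frac{n-1}{k-1}$. To our knowledge this is new even for triple systems. The second part makes the embedding theorem of~\cite{IL} spanning and lowers its degree condition from $1/k$ to $c_k$.

\begin{corollary}\label{cor}
For $k\ge3$ and $\ve>0$ there is $\mu>0$ such that the following hold for large $n$.
\begin{enumerate}[(1)]
\item Any two vertices of an $S(2,k,n)$ are joined by a linear path containing all $n$ vertices.
\item Every $n$-vertex linear $k$-graph with minimum degree at least $(c_k+\ve)n$ contains every $n$-vertex hypertree with at most $\mu n$ leaf edges. It also contains every $n$-vertex $k$-graph obtained from a graph with at most $\mu n$ vertices and at most $\mu n$ edges by replacing the edges with internally disjoint paths of length at least two.
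\end{enumerate}
\end{corollary}

Our last theorem is an analogue of the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem. It allows linearly many leaves.

\begin{theorem}\label{thm:tree}
For $k\ge3$, $\Delta\ge2$ and $\ve>0$, the following holds for large $n$. An $n$-vertex linear $k$-graph $H$ with $\delta(H)\ge(1/k+\ve)n$ contains every hypertree $F$ with $\Delta(F)\le\Delta$ that has either
\begin{enumerate}[(1)]
\item exactly $n$ vertices and at least $\ve n$ vertex-disjoint bare paths of length six, or
\item at most $(1-\ve)n$ vertices.
\end{enumerate}
\end{theorem}

Such hypertrees may contain almost perfect matchings, so the constant $1/k$ is best possible by the construction in~\cite{IL}. Some hypothesis on $F$ is needed in (1), because a spanning hypertree may contain a perfect matching.

Spanning structures are usually completed with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. It uses small vertex sets that can be covered in two ways, and we know of no way to find these in a general linear host. We use a weaker object, a \emph{switch}. This is a short sequence of overlapping paths whose alternate deletion and addition exchanges one vertex for another. A switch cannot be applied to a given packing, since the paths it deletes need not belong to that packing. Its role is to show that the conditional distribution of the uncovered vertices of a random set hardly changes under an exchange. This leads to a general criterion for perfect tilings, Theorem~\ref{thm:tiling}.

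Several ingredients have precedents. Switches are an ordered form of the transferrals in the lattice method of Keevash and Mycroft~\cite{KM}. We choose a time at which little information is lost, as in Tao's entropy decrement argument~\cite{Tao}, and we simulate one random move by others, as in the comparison method of Diaconis and Saloff-Coste~\cite{DS}. Lemmas~\ref{lem:connect} and~\ref{lem:weights} adapt the connecting and regularization arguments of~\cite{IL}.

We prove the tiling criterion in Section~\ref{sec:tiling}, apply it to linear hypergraphs in Section~\ref{sec:reg}, and deduce the main theorems in Section~\ref{sec:main}.

\section{Preliminaries}

\subsection{General notations}\label{sec:notation}

A \emph{(linear) path} of length $\ell$ consists of edges $e_1,\dots,e_\ell$ such that consecutive edges share exactly one vertex, called a \emph{joint}, and other pairs of edges are disjoint. Linear cycles are defined in the same way, cyclically and with distinct joints. If $a\in e_1$ and $b\in e_\ell$ are distinct and are not joints, we speak of an \emph{$a$--$b$ path} with \emph{ends} $a,b$. Its other $(k-1)\ell-1$ vertices form its \emph{interior}. The path is \emph{bare} in $F$ if no other edge of $F$ meets its interior.

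A \emph{hypertree} is built from one vertex by repeatedly adding an edge that contains exactly one old vertex, and a \emph{hyperforest} is a disjoint union of hypertrees. The \emph{distance} between two vertices of a hypertree is the length of the path between them. A \emph{leaf edge} has at most one vertex of degree greater than one. A linear $k$-graph $H$ contains every hyperforest with at most $\delta(H)$ vertices, by greedy embedding.

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Logarithms are natural.

\subsection{Tools}

\begin{lemma}[Farkas' lemma]\label{lem:farkas}
If a vector $b$ is not a nonnegative combination of $a_1,\dots,a_m$, then some $y$ satisfies $y\cdot b<0$ and $y\cdot a_i\ge0$ for all $i$.
\end{lemma}

The next lemma is Azuma's inequality, applied by exposing the elements one at a time.

\begin{lemma}\label{lem:azuma}
Let $X$ be the union of independent uniformly random subsets, of prescribed sizes, of two disjoint sets with $m$ elements in total. Suppose that $h(X)$ changes by at most $c$ when an element of $X$ is replaced by another from the same set. Then $\PP(|h-\E h|\ge a)\le2e^{-a^2/(2c^2m)}$. In particular, $\operatorname{Var}h\le4c^2m$.
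\end{lemma}

\begin{lemma}\label{lem:info}
Let $\Lambda,X,X'$ be a Markov chain of finitely valued random variables. Let $g(X)$ and $g'(X')$ be the conditional distributions of $\Lambda$ given $X$ and given $X'$. Then, with $\Ent$ denoting entropy,
\[
\big(\E\|g(X)-g'(X')\|_1\big)^2\le2\big(\Ent(\Lambda\mid X')-\Ent(\Lambda\mid X)\big).
\]
\end{lemma}

\begin{proof}
By the Markov property, the difference of entropies is the expected relative entropy of $g(X)$ with respect to $g'(X')$. Apply the inequalities of Pinsker and Jensen.
\end{proof}

Since $1/k>c_k\ge1/(2k-2)$, the following lemma applies under each of our degree conditions.

\begin{lemma}\label{lem:connect}
Let $1/n\ll\ve,1/k$ and let $H$ be an $n$-vertex linear $k$-graph with $\delta(H)\ge(\frac1{2k-2}+\ve)n$. Let $U$ contain all but at most $\ve n/k$ vertices. Then any distinct $a,b\in V(H)$ are joined by between $\ve n$ and $n$ paths of length two with interior in $U$. Each vertex other than $a,b$ lies on at most $2k$ of them.
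\end{lemma}

\begin{proof}
The vertices $a,b$ have at least $2(k-1)\delta(H)-n\ge4\ve n$ common neighbours. All but at most $k$ of these are the joint of an $a$--$b$ path of length two, and the joint determines the path. If $v$ lies in the interior, then the joint lies in the edge through $a,v$ or in the edge through $b,v$. So $v$ lies on at most $2k$ paths, and at most $2\ve n$ paths have an interior vertex outside $U$.
\end{proof}

\section{Perfect tilings from switches}\label{sec:tiling}

Let $I$ and $U$ be disjoint sets with $|I|=N$ and $|U|=rN$. A \emph{tile} is a set consisting of one element of $I$, its \emph{index}, and $r$ elements of $U$.

\begin{definition}
For distinct $u,w\in U$, a \emph{$(u,w)$-switch} consists of tiles $T_1,\dots,T_{12}$ with union $S$, and a set $B\subseteq S$ with $u\in B$ and $w\in S\setminus B$, with the following property. Starting from $B$, delete $T_1$, add $T_2$, delete $T_3$, and so on. Then each deleted tile is contained in the current set, each added tile is disjoint from it, and the final set is $B-u+w$.
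\end{definition}

\begin{theorem}\label{thm:tiling}
Let $1/N\ll1/r,1/K$, and let $\nu$ be a probability distribution on tiles with the following properties.
\begin{enumerate}[(T1)]
\item Each element of $I\cup U$ lies in a $\nu$-random tile with probability $1/N$.
\item Each pair of distinct elements lies in a $\nu$-random tile with probability at most $K/N^2$.
\item For all distinct $u,w\in U$ there is a random $(u,w)$-switch such that each element other than $u,w$ lies in $S$ with probability at most $K/N$. If $(u,w)$ is also chosen uniformly at random, then $\PP(T_j=T)\le K\nu(T)$ for every $j$ and every tile $T$.
\end{enumerate}
Then $I\cup U$ can be partitioned into tiles from the support of $\nu$.
\end{theorem}

In this section, implicit constants depend only on $r$ and $K$. A \emph{packing} is a family of disjoint tiles from the support of $\nu$. Let $\cL_t$ be the family of sets with $t$ elements in $I$ and $rt$ elements in $U$. For $X\in\cL_t$, let $f(X)$ be $t$ minus the largest size of a packing in $X$. Adding a disjoint tile from the support cannot increase $f$. We shall find a set $X$ such that $f$ vanishes both on $X$ and on its complement.

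\subsection{Adding a random tile}

We first record the effect of prescribing a few elements of a random set.

\begin{lemma}\label{lem:pattern}
Let $N/5\le t\le4N/5$. Let $B\subseteq S$ be random sets with $|S|=O(1)$, and given these, choose $Y\in\cL_t$ uniformly subject to $Y\cap S=B$.
\begin{enumerate}[(1)]
\item Given $(S,B)$, each value of $Y$ has probability $O(1/|\cL_t|)$.
\item If each element lies in $S$ with probability $O(1/N)$, then $\PP(Y=y)=\Omega(1/|\cL_t|)$ for all but an $e^{-\Omega(N)}$ fraction of the sets $y\in\cL_t$.
\end{enumerate}
If two fixed elements always satisfy $u\in B$ and $w\in S\setminus B$, and the hypothesis of (2) holds for all other elements, then (2) holds among the sets $y$ that contain $u$ and not $w$.
\end{lemma}

\begin{proof}
For fixed $(S,B)$, an $\Omega(1)$ fraction of the sets $y\in\cL_t$ satisfy $y\cap S=B$. This proves (1). For (2), we have $\PP(Y=y)\ge h(y)/|\cL_t|$, where $h(y)=\PP(y\cap S=B)$. The function $h$ has mean $\Omega(1)$, and replacing one element changes it by $O(1/N)$. Apply Lemma~\ref{lem:azuma}. For the last assertion, apply it on the ground set without $u$ and $w$.
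\end{proof}

Let $\rho_t$ be the distribution of the pair $(X,T)$ obtained by drawing $T$ from $\nu$ and then choosing $X\in\cL_t$ uniformly among the sets disjoint from $T$. Given $X$, the tile $T$ is distributed as $\nu$ conditioned to avoid $X$. Note that
\begin{equation}\label{eq:rho}
\rho_t(X,T)\ge\nu(T)/|\cL_t|\qquad\text{whenever }X\cap T=\emptyset.
\end{equation}
Let $\delta_t$ be the probability under $\rho_t$ that $f(X\cup T)<f(X)$, and put $\gamma=1/(4r+4)$.

\begin{lemma}\label{lem:drift}
For $N/5\le t\le4N/5$, the distributions of $X$ and $X\cup T$ under $\rho_t$ are within $O(1/N)$ of uniform in total variation. Moreover, $\sum_{N/5\le t\le4N/5}\delta_t=O(N^{1-\gamma})$.
\end{lemma}

\begin{proof}
Let $h(X)$ be the probability that a $\nu$-random tile lies in $X$. We claim that $\operatorname{Var}h=O(N^{-2})$ on every $\cL_t$. The mean of $h$ does not depend on $\nu$. Its second moment is $\PP(T\cup T'\subseteq X)$ for independent $\nu$-random tiles $T,T'$, and so depends only on the distribution of
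\[
\big(|T\cap T'\cap I|,\ |T\cap T'\cap U|\big).
\]
By (T1), this vector has mean $(1/N,r/N)$. By (T2), $\PP(|T\cap T'|\ge2)=O(N^{-2})$. These two facts determine its distribution up to $O(N^{-2})$. They also hold for the uniform distribution on all tiles, for which $h$ is constant. The claim follows.

Under $\rho_t$, the density of $X\cup T$ with respect to the uniform distribution is proportional to $h$. The density of $X$ is proportional to the value of $h$ on the complement of $X$. The mean of $h$ on $\cL_t$ is at least $((t-1)/N)^{r+1}$. So both densities have standard deviation $O(1/N)$ when $N/5\le t\le4N/5$, which gives the first assertion.

For $N^{1-\gamma}\le t\le4N/5$, both densities have standard deviation $O(N^{-3/4})$. By Lemma~\ref{lem:azuma}, $f$ has standard deviation $O(\sqrt N)$. Write $\bar f_t$ for its mean on $\cL_t$. The Cauchy--Schwarz inequality gives
\[
\delta_t\le\E_{\rho_t}\big[f(X)-f(X\cup T)\big]=\bar f_t-\bar f_{t+1}+O(N^{-1/4}).
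\]
Sum over this range of $t$ and use $0\le\bar f_t\le t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiling}}

Lemma~\ref{lem:drift} says that a random tile rarely lowers $f$. The next lemma says that if $f$ is positive, then a few random tiles are likely to lower it. Put $m=\lceil\log^2N\rceil$, and let $p_t$ be the fraction of sets in $\cL_t$ on which $f>0$.

\begin{lemma}\label{lem:key}
Uniformly for $N/4\le t\le3N/4$, we have $p_t\le\delta_t+\dots+\delta_{t+m-1}+o(1)$.
\end{lemma}

\begin{proof}
Choose $X_t\in\cL_t$ uniformly. For $t\le l<t+m$, obtain $X_{l+1}$ from $X_l$ by adding a $\nu$-random tile conditioned to avoid $X_l$. If there is no such tile, move permanently to a failure state. By Lemma~\ref{lem:drift} and induction, each $X_l$ is within $O(m/N)$ of uniform, and the pair formed by $X_l$ and the next tile is within $O(m/N)$ of $\rho_l$.

We attach a label $\Lambda$ to $X_t$. If $f(X_t)=0$, put $\Lambda=*$. Otherwise fix a largest packing in $X_t$, and put
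\[
\Lambda=(f(X_t),i,v_1,\dots,v_r),
\]
where $i\in X_t\cap I$ and $v_1,\dots,v_r\in X_t\cap U$ are distinct elements that it leaves uncovered. Let $g_l(X)$ be the distribution of $\Lambda$ given $X_l=X$. If $X_l=X$ is impossible, let it be the point mass at $*$.

\medskip\noindent\emph{Step 1: adding a tile hardly changes the distribution of the label.}
There are $N^{O(1)}$ labels, so the nondecreasing sequence $\Ent(\Lambda\mid X_l)$ lies between $0$ and $O(\log N)$. Hence it grows by $O(1/\log N)$ on some interval $[j,j+r]\subseteq[t,t+m]$. By Lemma~\ref{lem:info},
\begin{equation}\label{eq:add}
\E_{\rho_l}\|g_l(X)-g_{l+1}(X\cup T)\|_1=o(1)\qquad(j\le l<j+r).
\end{equation}

\medskip\noindent\emph{Step 2: neither does an exchange.}
Write $g=g_{j+r}$. We claim that
\begin{equation}\label{eq:swap}
\E\|g(Y)-g(Y-u+w)\|_1=o(1),
\end{equation}
where $(Y,u,w)$ is uniform subject to $Y\in\cL_{j+r}$, $u\in Y\cap U$ and $w\in U\setminus Y$.

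Choose $(u,w)$ uniformly, take the random switch from (T3), and choose $Y$ uniformly subject to $Y\cap S=B$. Performing the switch on $Y$ leads to $Y-u+w$ in twelve moves between $\cL_{j+r}$ and $\cL_{j+r-1}$. Given the switch, each set on the way is uniform subject to its intersection with $S$. Consider the smaller set and the tile of any one move. By (T3), Lemma~\ref{lem:pattern}(1) and~\eqref{eq:rho}, their joint distribution is at most $O(1)$ times $\rho_{j+r-1}$. So~\eqref{eq:add} and the triangle inequality give~\eqref{eq:swap} for this way of choosing $(Y,u,w)$. By the last assertion of Lemma~\ref{lem:pattern}, its density with respect to the uniform choice is $\Omega(1)$ outside a set of measure $o(1)$. As the norm is at most $2$, the claim follows.

For a label $\lambda$, let $\alpha_\lambda$ be the total contribution of the coordinate $\lambda$ to the $r$ expectations in~\eqref{eq:add} and the one in~\eqref{eq:swap}. Thus $\sum_\lambda\alpha_\lambda=o(1)$.

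\medskip\noindent\emph{Step 3: covering the elements of a label.}
Fix $\lambda=(d,i,v_1,\dots,v_r)$. Draw independent tiles $T'_0,T'_1,\dots,T'_r$ from $\nu$, conditioned to contain $i,v_1,\dots,v_r$ respectively. Then, independently for each $a\in[r]$, draw $T_a$ from $\nu$ conditioned to have the same index as $T'_a$. Put
\[
G=(T'_0-i)\cup(T'_1-v_1)\cup\dots\cup(T'_r-v_r),\qquad M=T_1\cup\dots\cup T_r.
\]
By (T1) and (T2), the following hold.
\begin{itemize}
\item Each element lies in $G\cup M$ with probability $O(1/N)$.
\item For $u,w\in U$, we have $\PP(u\in M,\ w\in G)=O(N^{-2})$.
\item Each $T_a$ has distribution at most $O(1)$ times $\nu$.
\end{itemize}
With probability $1-O(1/N)$, both unions are disjoint unions and $G\cap M\subseteq I$. Condition on this event, which preserves the three bounds. Now $G,M\in\cL_r$ have the same indices. Choose $X\in\cL_j$ uniformly among the sets disjoint from $G\cup M$, and put $Y=X\cup G$.

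We can pass from $X$ to $X\cup M$ by adding $T_1,\dots,T_r$, and from there to $Y$ by $r^2$ exchanges in $U$. By the bounds above and Lemma~\ref{lem:pattern}(1), each move has distribution at most $O(1)$ times the corresponding one in~\eqref{eq:add} or~\eqref{eq:swap}. The constants do not depend on $\lambda$. Therefore
\begin{equation}\label{eq:label}
\E\big|g_j(X)(\lambda)-g(Y)(\lambda)\big|=O(\alpha_\lambda).
\end{equation}

Suppose that $g_j(X)(\lambda)>0$. Then $X$ arises by adding tiles to a set with label $\lambda$. So $X$ contains $i,v_1,\dots,v_r$ and a packing of size $j-d$ that avoids them. Together with $T'_0,\dots,T'_r$, this gives a packing of size $j-d+r+1$ in $Y$, and hence $f(Y)<d$. In other words, $g_j(X)(\lambda)=0$ whenever $f(Y)\ge d$, and~\eqref{eq:label} yields
\[
\E\big[g(Y)(\lambda)\,\one_{f(Y)\ge d}\big]=O(\alpha_\lambda).
\]
Given $G$ and $M$, the set $Y$ is uniform subject to $Y\cap(G\cup M)=G$. By Lemma~\ref{lem:pattern}(2), the same expectation for a uniformly random $Y\in\cL_{j+r}$ is at most $O(\alpha_\lambda)+e^{-\Omega(N)}$.

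Sum over all $\lambda\ne*$, and recall that $X_{j+r}$ is within $o(1)$ of uniform. We obtain
\[
\PP\big(f(X_t)>0\text{ and }f(X_{j+r})\ge f(X_t)\big)=o(1).
\]
The probability that the process fails or that $f(X_{j+r})<f(X_t)$ is at most $\delta_t+\dots+\delta_{t+m-1}+O(m^2/N)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
By Lemmas~\ref{lem:drift} and~\ref{lem:key},
\[
\sum_{N/4\le t\le3N/4}p_t\le O(mN^{1-\gamma})+o(N)=o(N).
\]
So $p_t+p_{N-t}<1$ for some $t$. Hence $f$ vanishes on some $X\in\cL_t$ and on its complement. The two packings together partition $I\cup U$.
\end{proof}

\section{Regularization and switches in linear hypergraphs}\label{sec:reg}

\subsection{Weighting the edges}

The next lemma is where the values $c_k$ and $1/k$ enter. An \emph{ordered edge} is an edge with an ordering $(v_1,\dots,v_k)$ of its vertices.

\begin{lemma}\label{lem:weights}
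Let $(s,c)$ be $(2,c_k)$ or $(k,1/k)$, and let $1/n\ll1/C\ll\ve,1/k$, where $\ve<1$. Let $H$ be a linear $k$-graph on an $n$-set $V$ with $\delta(H)\ge(c+\ve)n$, and let $z\in\mathbb R^V$ have sum zero. Then there is a random ordered edge $(v_1,\dots,v_k)$ such that
\begin{enumerate}[(1)]
\item every ordered edge has probability between $1/(Cn^2)$ and $C/n^2$;
\item the distribution is invariant under permuting the first $s$ coordinates;
\item $\E[z(v_2)+\dots+z(v_k)]\le-\|z\|_1/(Cn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $e$ and an $s$-set $S\subseteq e$, put $a_{e,S}=\one_e-\one_S/s$. Let $b\in[1-\ve/8,1+\ve/8]^V$. We first show that minimum degree $(c+\ve/2)n$ suffices for $b$ to be a nonnegative combination of these vectors.

Otherwise, take $y$ from Lemma~\ref{lem:farkas}, scaled so that its least entry is $y(u)=-1$. Put $y'=y+\one\ge0$. Since $y'\cdot b<\one\cdot b$, we have $y'(V)<(1+\ve/2)n$. For an edge $e\ni u$, let $S$ consist of $s$ vertices of $e$ with the largest values of $y'$. Then
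\[
k-1\le y'\cdot a_{e,S}\le(k-1)c\,y'(e).
\]
The second inequality is an equality for $s=k$. For $s=2$ it holds because $y'(u)=0$ gives $y'(S)\ge2y'(e)/(k-1)$. The edges at $u$ are disjoint outside $u$, so $y'(V)\ge d_H(u)/c>(1+\ve/2)n$, a contradiction.

In any such combination, the edges at a vertex have total weight at most $3$. Choose $q=\lfloor\ve n/6\rfloor$ combinations in turn, each time omitting the edges whose accumulated weight is at least $1$. Each vertex loses at most $3q\le\ve n/2$ edges, so this is possible. The average represents $b$ and gives every edge weight at most $4/q$.

Let $b_0$ be the combination in which every coefficient is $\ve/(2^{k+4}n)$. Its entries are at most $\ve/16$. Apply the above to $b=\one-\frac\ve{16}\operatorname{sign}(z)-b_0$ and add $b_0$ back. This represents $\one-\frac\ve{16}\operatorname{sign}(z)$ with all coefficients $\Theta_{k,\ve}(1/n)$, and their sum lies between $n/(2k)$ and $n$. Choose $(e,S)$ with probability proportional to its coefficient, and order $e$ uniformly subject to $S$ coming first. Then (1) and (2) hold. Given $(e,S)$, a vertex $v$ is among $v_2,\dots,v_k$ with probability $a_{e,S}(v)$, which gives (3).
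\end{proof}

\subsection{Tiling with templates}

We shall embed a small part of the target hypergraph greedily and split the rest into copies of one hyperforest of bounded size.

\begin{definition}
A \emph{template} is a hyperforest $Q$ with a set of degree-one vertices, called \emph{anchors}, such that
\begin{itemize}
\item each component has an anchor, and any two anchors in one component are at distance at least four;
\item some component is a path of length at least six whose anchors are exactly its two ends.
\end{itemize}
The other vertices are \emph{free}. Let $U\subseteq V(H)$ and let $\psi$ map the anchors to $V(H)\setminus U$. An \emph{extension} of $\psi$ is an extension to $V(Q)$ that maps edges onto edges of $H$ and maps the free vertices injectively into $U$.
\end{definition}

\begin{lemma}\label{lem:template}
Let $\beta\ll\ve,1/k,1/\Delta$ and $1/n\ll\beta,1/r$. Let $Q$ be a template with $\Delta(Q)\le\Delta$, with $r$ free vertices and at most $\beta r$ anchors. Put $c=c_k$ if $Q$ is a path, and $c=1/k$ otherwise. Let $H$ be an $n$-vertex linear $k$-graph with $\delta(H)\ge(c+\ve)n$, and let $U\subseteq V(H)$ with $|U|=rN\ge(1-\beta)n$. Let $\psi_1,\dots,\psi_N$ map the anchors to $V(H)\setminus U$, with each vertex in the image of at most $\Delta$ of these maps.

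Then $\psi_1,\dots,\psi_N$ have extensions under which the images of the free vertices partition $U$.
\end{lemma}

\begin{proof}
Take $I=[N]$. An extension of $\psi_i$ gives a tile, consisting of $i$ and the images of the free vertices. We verify the hypotheses of Theorem~\ref{thm:tiling}. Implicit constants may depend on $k,\ve,\Delta,r$, while $C_1,C_2,J$ depend only on $k,\ve$.

\medskip\noindent\emph{A random extension.}
Let $z\in\mathbb R^U$ have sum zero. Apply Lemma~\ref{lem:weights} to $H[U]$, with $\ve/2$ in place of $\ve$, to obtain a distribution $x$ on ordered edges. Root each component of $Q$ at an anchor. For every other anchor, call the last two edges on the path to it from the root a \emph{closing pair}. By the distance condition, these pairs share no edge and contain no edge at a root. Call an edge \emph{ordinary} if it neither contains a root nor belongs to a closing pair.

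Choose $i$ uniformly and extend $\psi_i$ away from the roots by steps of three kinds.
\begin{itemize}
\item An edge at a root is mapped to a uniformly random ordered edge that starts at the image of the root and has its other vertices in $U$.
\item A closing pair is mapped to a uniformly random path of length two, with interior in $U$, between the images of its ends. The new vertices other than the joint are assigned at random within their edges.
\item An ordinary edge is mapped according to $x$, conditioned on $v_1$ being the image of its vertex nearest the root. If $Q$ is a path, the next joint is mapped to $v_2$.
\end{itemize}
By Lemmas~\ref{lem:connect} and~\ref{lem:weights}, given the past, each possible outcome of a step has probability $\Theta(1/n)$. Also, each vertex of $U$ is \emph{produced} by the step, that is, used as the image of a new vertex, with probability at most $C_1/n$. A \emph{collision}, in which some vertex is produced twice, therefore has probability $O(1/n)$.

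Condition on there being no collision, separately for each $i$, and call the resulting distribution $\nu_z$. Let $D$ be the number of steps. There is a constant $K_0$, independent of $z$, such that
\begin{equation}\label{eq:flat}
\text{$i$ is uniform, and each extension of each $\psi_i$ has probability in }[K_0^{-1}n^{-D-1},K_0n^{-D-1}].
\end{equation}

\medskip\noindent\emph{Verifying (T1).}
We show that under $\nu_z$, the expected sum of $z$ over the images of the free vertices is at most zero.

Consider first the process before conditioning. Along a path of ordinary edges, the images of successive joints form a Markov chain with transition probabilities $\PP_x(v_2=\cdot\mid v_1=\cdot)$. By Lemma~\ref{lem:weights}(2), the distribution of $v_1$ is stationary. Any two vertices have $\Omega_{k,\ve}(n)$ common neighbours in $H[U]$, so all two-step transition probabilities are $\Omega_{k,\ve}(1/n)$. Thus the total variation distance from stationarity decays geometrically, at a rate depending only on $k,\ve$.

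Call an ordinary edge \emph{deep} if it is immediately preceded by $J$ ordinary edges on the path from the root. Given the past, the expected sum of $|z|$ over the vertices produced by a step is at most $C_1\|z\|_1/n$. So for large $J$, Lemma~\ref{lem:weights}(3) shows that a deep edge contributes at most $-\|z\|_1/(C_2n)$ to the expected sum of $z$.

We check that conditioning changes this contribution by only $O(\|z\|_1/n^2)$. It suffices to show that, for each $i$ and $v$, the probability that a given deep edge produces $v$ and a collision occurs is $O(n^{-2})$. This is clear if the collision occurs at another step. Otherwise, the image of the edge contains $v$, its starting vertex $p$, and an earlier vertex $q\ne p$. As $p$ comes from an ordinary edge, linearity shows that either $v$ was produced earlier, or $p$ and $q$ come from different steps and lie in a common edge with $v$. Each event has probability $O(1/n)$, and the deep edge then produces $v$ with probability $O(1/n)$.

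After conditioning, each deep edge thus contributes at most $-\|z\|_1/(2C_2n)$, and each other step contributes at most $2C_1\|z\|_1/n$. The template has at least $r/k$ edges, of which at most $\beta r(k\Delta)^{J+3}$ are not deep. So the total is at most zero.

The distributions satisfying~\eqref{eq:flat} form a compact convex set. For each of them, consider the vector $\omega\in\mathbb R^U$ of the probabilities that the vertices are used. Its sum is $r$. If none of these vectors were constant, the separation theorem would give $z$ with $z\cdot\omega>z\cdot\one/N$ for all of them. Subtracting a constant from $z$, we could assume that its sum is zero, and $\nu_z$ would give a contradiction. Hence some distribution satisfying~\eqref{eq:flat} has $\omega=\one/N$. The distribution $\nu$ that it induces on tiles satisfies (T1).

\medskip\noindent\emph{Verifying (T2).}
By~\eqref{eq:flat}, it suffices to consider the unconditioned process with $z=0$. The bound $O(n^{-2})$ is immediate for an index and a vertex, and for two vertices produced at different steps. Suppose that $v,v'$ are produced at the same step.

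If they lie in one edge of that step, then they determine the edge. It must contain the starting vertex of the step or the image of an anchor. This has probability $O(1/n)$, where for an anchor we use that $i$ is uniform. The remaining case is that $v$ lies only in the first edge of a closing pair and $v'$ only in the second. Given $i$, the vertex $v'$ determines the second edge, leaving at most $k$ choices for the joint and hence for the first edge. The starting vertex lies in one of these edges with probability $O(1/n)$. In both cases, the step then produces $v$ with probability $O(1/n)$.

\medskip\noindent\emph{Verifying (T3).}
Fix a component of $Q$ that is a path of length $\ell\ge6$ anchored at its ends. It accounts for $\ell-1$ of the $D$ steps. Choose $i$ uniformly and let $a,b$ be the images of these ends. Embed the other components by the process above, and let $R$ consist of $i$ and the images of their free vertices.

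By a \emph{random path} of length $q\ge2$ from a vertex of $U$ to $a$ or $b$, we mean $q-2$ successive uniformly random ordered edges of $H[U]$, each starting at the current vertex and leading to its second vertex, followed by a uniformly random path of length two with interior in $U$. Each outcome has probability $O(n^{1-q})$.

Let $e$ be an edge of $H[U]$ with distinct vertices $u,y,v\in e$. Take independent random paths $A_u,A_y,A_v$ from $u,y,v$ to $a$, of lengths $3,3,2$. Take independent random paths $B_u,B_y,B_v$ from $u,y,v$ to $b$, of lengths $\ell-3,\ell-3,\ell-4$. If there are no collisions, the following are six $a$--$b$ paths of length $\ell$:
\begin{equation}\label{eq:switch}
A_uB_u,\qquad A_v\,e\,B_u,\qquad A_v\,e\,B_y,\qquad A_u\,e\,B_v,\qquad A_y\,e\,B_v,\qquad A_yB_y.
\end{equation}
The interior of each, together with $R$, is a tile. Write $P^\circ$ for the interior of $P$. Start from
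\[
R\cup\{u\}\cup A_u^\circ\cup B_u^\circ\cup A_y^\circ\cup B_y^\circ,
\]
and alternately delete and add the six tiles. After the first, third and fifth moves, the current set is respectively
\[
A_y^\circ\cup B_y^\circ,\qquad A_y^\circ\cup B_u^\circ,\qquad A_u^\circ\cup B_u^\circ.
\]
So every move is allowed, and the six moves together replace $u$ by $y$.

Given distinct $u,w\in U$, choose a uniformly random $u$--$w$ path of length two in $H[U]$, with edges $e,e'$ and joint $y$. Apply the construction to $(e,u,y)$ and then to $(e',y,w)$, using any third vertex of each edge, the same $R$, and fresh random paths. Condition on the absence of collisions among $R$, $e\cup e'$ and the twelve interiors, an event of probability $1-O(1/n)$. We obtain a $(u,w)$-switch, whose initial set consists of $R$, $u$ and four interiors from each half. Each element other than $u,w$ is used with probability $O(1/n)$.

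Now let $(u,w)$ be uniform. Each of $u,y,w$ takes any given value with probability $O(n^{-1})$, and each of $e,e'$ does so with probability $O(n^{-2})$. Hence each path in~\eqref{eq:switch}, in either half, takes any given value with probability $O(n^{1-\ell})$, given $i$. Taking $i$ and the other components into account, each of the twelve extensions takes any given value with probability $O(n^{-D-1})$. By~\eqref{eq:flat}, (T3) holds.

Theorem~\ref{thm:tiling} now gives the required extensions.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Proofs of Theorem~\ref{thm:link} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Choose $1/n\ll\mu\ll1/\ell\ll\beta\ll\ve,1/k$. Write $\ell_i=q_i(\ell+2)+\ell'_i$ with $2\le\ell'_i\le\ell+3$. Divide the $i$th required path into $q_i$ blocks, each a \emph{gap} of length two followed by a \emph{segment} of length $\ell$, and a final gap of length $\ell'_i$. There are $N=\sum q_i\le n/\ell$ segments. The gaps have at most $2N+(\ell+3)t$ edges in total, so together with $A$ they need at most $\beta n$ vertices.

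Map the ends of the segments to distinct vertices outside $A$. Embed the gaps one at a time through unused vertices, choosing all but the last two edges greedily and finishing with Lemma~\ref{lem:connect}. By the hypothesis on the lengths, the set $U$ of unused vertices has size exactly $((k-1)\ell-1)N$. Apply Lemma~\ref{lem:template} to a path of length $\ell$ anchored at its ends. This embeds the segments so that their interiors partition $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Only the assertion about hypertrees is not a special case of Theorem~\ref{thm:link}. Let $F$ have at most $\mu n$ leaf edges. Let its \emph{core} consist of the leaf edges, the edges with at least three vertices of degree greater than one, and the vertices of degree at least three.

After deleting the degree-one vertices of $F$, its vertex--edge incidence tree has at most $\mu n$ leaves. So this tree has at most $2\mu n$ nodes of degree other than two, and at most $2\mu n$ paths between consecutive such nodes. Hence the edges of $F$ outside the core form at most $2\mu n$ bare paths with ends in the core. Move those of length one into the core. It is now a hyperforest with $O_k(\mu n)$ vertices. For small $\mu$, we can embed it greedily and apply Theorem~\ref{thm:link} to the remaining paths.
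\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
In case (2), attach a path at a degree-one vertex of $F$ to obtain a hypertree with $n'$ vertices, where $n-k<n'\le n$, and delete $n-n'$ vertices of $H$. The new path contains at least $\ve n/(8k)$ disjoint bare paths of length six. So it suffices to treat case (1).

Choose $1/n\ll\theta\ll\alpha\ll\beta\ll\ve,1/k,1/\Delta$. To \emph{cut} a vertex means to replace it by one degree-one copy for each edge containing it. Root $F$. Repeatedly select a deepest vertex with at least $1/\alpha$ remaining edges below it, and discard those edges. This selects a set $A$ of at most $\alpha n$ vertices, and cutting $A$ in $F$ leaves components with at most $k/\alpha$ edges. Reserve $\lceil\alpha n\rceil$ disjoint bare paths of length six. Add their ends to $A$ and remove their interiors from $A$. The bound on the components still holds, and $|A|\le4\alpha n$.

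Let $F_0$ start as the set $A$ with no edges. Whenever two vertices of $F_0$ are joined by a path of at most three edges, none of them in $F_0$, add this path to $F_0$. As $F$ is a hypertree, each addition lowers the number of components of $F_0$. So the process ends with $|V(F_0)|\le16k\alpha n$. It never uses an edge of a reserved path, since it would have to use all six.

Delete the edges of $F_0$ from $F$ and cut the vertices of $F_0$. Call the resulting components \emph{pieces}, and call the copies of cut vertices anchors. Each piece has at most $k/\alpha$ edges and at least one anchor, and its anchors are pairwise at distance at least four. Each reserved path is a piece.

Put $N=\lfloor\theta n\rfloor$. The number of isomorphism types of anchored pieces is bounded in terms of $k$ and $\alpha$. Move fewer than $N$ pieces of each type into $F_0$, so that the number remaining of each type is divisible by $N$. Now $|V(F_0)|\le17k\alpha n\le\beta n$. The remaining pieces form $N$ copies of one anchored hyperforest $Q$. Since $\alpha n\ge N$, one component of $Q$ is a path of length six anchored at its ends, so $Q$ is a template. Its number $r$ of free vertices satisfies $n/(2N)\le r\le2/\theta$, and it has at most $16k\Delta\alpha n/N\le\beta r$ anchors.

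Embed the hyperforest $F_0$ greedily, and let $U$ be the set of unused vertices. Then $|U|=rN$, and each vertex of $F_0$ gives at most $\Delta$ anchors. Lemma~\ref{lem:template} extends the embedding to all of $F$.
\end{proof}

\section{Concluding remarks}

The switch~\eqref{eq:switch} shows why cycles behave differently from matchings. Suppose that the vertices are labelled by elements of an abelian group so that every edge sums to zero. A perfect matching forces the sum of all labels to be zero. A Hamilton cycle only forces this sum to be the negative of the sum over its joints, and the joints can be varied.

Theorem~\ref{thm:tree} uses bare paths to supply this freedom. It would be interesting to characterize the bounded degree spanning hypertrees that occur in every large Steiner system of the appropriate order.

Proposition~\ref{prop:lower} gives linear $k$-graphs with minimum degree $c_kn-O(1)$ and no Hamilton cycle. We do not know whether the term $\ve n$ in Theorem~\ref{thm:cycle} can be replaced by a constant. Finally, the proof of Theorem~\ref{thm:tiling} uses largest packings of random sets and gives no efficient algorithm. Can a Hamilton path in an $S(2,k,n)$ be found in polynomial time?

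\begin{thebibliography}{99}\small
\bibitem{AKS} N. Alon, J. H. Kim and J. Spencer, Nearly perfect matchings in regular simple hypergraphs, \emph{Israel J. Math.} 100 (1997).
\bibitem{BH} D. Bryant and D. Horsley, Steiner triple systems without parallel classes, \emph{SIAM J. Discrete Math.} 29 (2015).
\bibitem{BHS} E. Bu\ss, H. H\`an and M. Schacht, Minimum vertex degree conditions for loose Hamilton cycles in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013).
\bibitem{DR} D. Dellamonica and V. R\"odl, Packing paths in Steiner triple systems, \emph{SIAM J. Discrete Math.} 33 (2019).
\bibitem{DS} P. Diaconis and L. Saloff-Coste, Comparison theorems for reversible Markov chains, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952).
\bibitem{ER} B. Elliott and V. R\"odl, Embedding hypertrees into Steiner triple systems, \emph{J. Combin. Des.} 27 (2019).
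\bibitem{HS} H. H\`an and M. Schacht, Dirac-type results for loose Hamilton cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{IKLM} S. Im, J. Kim, J. Lee and A. Methuku, A proof of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems, arXiv:2208.10370.
\bibitem{IL} S. Im and H. Lee, Dirac's theorem for linear hypergraphs, arXiv:2403.14269.
\bibitem{Kang} D. Y. Kang, D. K\"uhn, A. Methuku and D. Osthus, New bounds on the size of nearly perfect matchings in almost regular hypergraphs, arXiv:2010.04183.
\bibitem{KKMO} P. Keevash, D. K\"uhn, R. Mycroft and D. Osthus, Loose Hamilton cycles in hypergraphs, \emph{Discrete Math.} 311 (2011).
\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of a packing conjecture of Bollob\'as, \emph{Combin. Probab. Comput.} 4 (1995).
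\bibitem{KO} D. K\"uhn and D. Osthus, Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree, \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{Mon} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.
\bibitem{RW} D. K. Ray-Chaudhuri and R. M. Wilson, The existence of resolvable block designs, in \emph{A Survey of Combinatorial Theory}, North-Holland, 1973.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{Tao} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, \emph{Forum Math. Pi} 4 (2016).
\end{thebibliography}

\end{document}
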